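\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[shortlabels]{enumitem}
\usepackage[textwidth=16cm,centering]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{k-1}}
\newcommand{\M}{\mathcal M}
\newcommand{\Ha}{\mathcal H^1}
\newcommand{\Le}{\mathcal L^2}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\D}{\mathrm D}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\BV}{BV}
\DeclareMathOperator{\SBV}{SBV}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1} (#2).\ }
\numberwithin{equation}{section}

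\title{Manifold-constrained free discontinuity problems:\\
short proofs of Sobolev approximation and regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dipasquale and Stroffolini proved that a planar, manifold-valued map of class
$\SBV^{p(\cdot)}$ with small jump set agrees with a Sobolev map outside a small
union of discs. They deduced a regularity theorem for sphere-valued minimisers of
a free discontinuity functional with variable exponent. We give short, direct proofs
of both results, without triangulations, singular retractions or blow-up analysis.
The proofs also show that the target of the approximation can be any closed set,
that the discs can be taken disjoint, and that for H\"older exponents minimisers
have no singular points outside the closure of the jump set.
\end{abstract}

\section{Introduction}

Consider a bounded open set $\Omega\subset\R^2$, an exponent $p:\Omega\to(1,2)$
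and a closed set $\M\subset\R^k$. We write $\SBV^{p(\cdot)}(\Omega,\M)$ for the
class of maps $u\in\SBV(\Omega,\R^k)$ which take values in $\M$ almost everywhere
and have finite energy
\begin{equation}\label{eq:F}
 F(u,\Omega):=\int_\Omega|\nabla u|^{p(x)}\dd x+\Ha(J_u\cap\Omega).
\end{equation}
Here $\nabla u$ is the approximate differential and $J_u$ is the jump set.
A map $u\in\SBV^{p(\cdot)}(\Omega,\Sph)$, with $k\ge2$, is a \emph{local minimiser}
if $F(u,\Omega)\le F(v,\Omega)$ whenever $v\in\SBV(\Omega,\Sph)$ and
$\{u\ne v\}\Subset\Omega$. The purpose of this note is to give simpler proofs of
the two main theorems of Dipasquale and Stroffolini \cite{DS} on these maps.

\paragraph{Main results}
Let $\omega(t):=\sup\{|p(x)-p(y)|:|x-y|\le t\}$. The hypotheses on the exponent
are those of \cite{DS}:
\begin{gather}
 \tag{$\mathrm p_1$} \omega(t)\log(1/t)\le C_p\quad\text{for }0<t\le 1/2,\\
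 \tag{$\mathrm p_1'$} \omega(t)\log(1/t)\to0\quad\text{as }t\to0,\\
 \tag{$\mathrm p_2$} 1<p^-:=\inf p\le p^+:=\sup p<2.
\end{gather}
The first two are called log-H\"older and strong log-H\"older continuity.

\begin{mainthm}\label{thm:A}
Let $p$ satisfy $(\mathrm p_1)$ and $(\mathrm p_2)$ on a disc $B_\rho$, let
$\M\subset\R^k$ be closed, and let $s\in(0,1)$. Every
$u\in\SBV^{p(\cdot)}(B_\rho,\M)$ with $\Ha(J_u)<(1-s)\rho/4$ can be turned into a map
\[
 w\in W^{1,p(\cdot)}(B_{s\rho},\M)\cap\SBV^{p(\cdot)}(B_\rho,\M)
\]
by changing it in disjoint discs which lie in $B_{(1+s)\rho/2}$ and whose radii add
up to at most $2\Ha(J_u)$. No jump is created, and $\int_{B_\rho}|\nabla w|^{p(x)}\dd x$
is bounded in terms of $\rho$, $p^+$, $C_p$ and $\|\nabla u\|_{L^{p(\cdot)}(B_\rho)}$.
\end{mainthm}

The quantitative version is Theorem~\ref{thm:approx}. It contains
\cite[Theorem~3.1]{DS}, where $\M$ is a compact connected manifold and the discs
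have bounded overlap.

\begin{mainthm}\label{thm:B}
Let $p$ satisfy $(\mathrm p_1')$ and $(\mathrm p_2)$, and let
$u\in\SBV^{p(\cdot)}(\Omega,\Sph)$ be a local minimiser of \eqref{eq:F}. Then
\begin{equation}\label{eq:closed}
 \Ha\big(\Omega\cap(\overline{J_u}\setminus J_u)\big)=0.
\end{equation}
If also $p\in C^{0,\alpha}(\Omega)$ for some $\alpha\in(0,1]$, then
$u\in C^{1,\beta_0}_{\rm loc}(\Omega\setminus\overline{J_u},\Sph)$, with
$\beta_0\in(0,1)$ depending only on $k$, $p^-$, $p^+$ and $\alpha$.
\end{mainthm}

In \cite{DS} the last conclusion holds outside a relatively closed,
$\mathcal H^{2-p^-}$-null subset of $\Omega\setminus\overline{J_u}$.
Theorem~\ref{thm:B} says that this subset can be taken empty.

\paragraph{Background and motivations}
The route to \eqref{eq:closed} through energy decay and a density lower bound is due
to De~Giorgi, Carriero and Leaci \cite{DCL}. It was carried over to sphere-valued maps
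in \cite{CL} and to scalar problems with variable exponent in \cite{LSSV}.
Conti, Focardi and Iurlano \cite{CFI1,CFI2} introduced the planar Sobolev
approximation, for functions of bounded deformation, and showed that it can be
used to prove decay. We keep this general plan.

In \cite{DS}, the approximating map is built as in \cite{CFI1}, by affine interpolation
on infinite triangular grids that avoid the jump set. The construction is repeated over
the families of a Besicovitch covering, and the result is sent back to $\M$ by a singular
retraction of Hardt--Lin type. Decay is then proved by contradiction, with a blow-up in
which the target spheres flatten. Finally, $C^{1,\beta_0}$-regularity is imported from
De~Filippis' theory of constrained $p(\cdot)$-harmonic maps \cite{DF}.

Two earlier simplifications in related problems are close in spirit to ours. For an
anisotropic Poincar\'e inequality, Ginster and Gladbach \cite{GG} avoid the
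approximation theorems for functions of bounded deformation by covering the jump set with a countable
version of the ball construction of Jerrard and Sandier \cite{Je,Sa}. For the planar
Mumford--Shah functional, where $p=2$ and there is no constraint, De~Lellis and Focardi
\cite{DLF} prove the density lower bound by direct comparison, without compactness.

\paragraph{Proofs of the main results: a sketch}
Theorem~\ref{thm:A} rests on two elementary lemmas. The first selects discs
greedily, largest first, for a measure that combines the length of the jump set with
the bulk energy. The selection rule is the one in Cartan's lemma \cite{Ca}, and the
merging of two discs, as in \cite{Je,Sa}, shows that the selected discs are disjoint.
The useful point is that, by maximality, the trace of $u$ on each selected circle is
automatically a closed curve of controlled length.

The second lemma fills such a curve by a map that takes values \emph{in the curve
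itself} and belongs to $W^{1,t}$ for every $t<2$. To do so we apply Gagliardo's
averaging extension \cite{Ga} to the arclength parameter. A related reduction to
arclength is used by Lytchak and Wenger \cite{LW}. The constraint is thus never
violated, and the variable exponent costs one inequality.

For Theorem~\ref{thm:B}, we compare $u$ once with the $q$-harmonic extension $h$ of
its trace on a circle, where $q$ is the local infimum of $p$. Freezing the exponent is
the method of Coscia and Mingione \cite{CM} for Sobolev minimisers; see also
\cite{DSch} for the use of global higher integrability of $h$. The trace is a short
curve, so $h/|h|$ has almost the energy of $h$, and Theorem~\ref{thm:A} lets us test the
equation of $h$ against $u$ with a small error. The resulting estimate is quantitative
and yields both parts of Theorem~\ref{thm:B}.

Apart from textbook facts on $\BV$ functions and Campanato's criterion, we use only two
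classical estimates for the unconstrained $q$-Laplace system with constant $q$
(Proposition~\ref{prop:q}). We use no result of \cite{DS} or \cite{CFI1}, and no
regularity theorem for constrained maps or variable exponents.

\paragraph{Organisation of the paper}
Section~\ref{sec:pre} lists the standard tools. Theorems~\ref{thm:A} and~\ref{thm:B}
are proved in Sections~\ref{sec:approx} and~\ref{sec:reg}, respectively.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
The open disc with centre $x$ and radius $r$ is $B_r(x)$, or just $B_r$, and its closure
is $\overline B_r(x)$. Matrices carry the Frobenius norm, and
$\avg{f}_B:=\fint_Bf$. We write $a\lesssim b$ for $a\le Cb$; the dependence of $C$ is
specified where the symbol is used. The norm $\|f\|_{L^{p(\cdot)}}$ is the infimum of
the numbers $N>0$ with $\int|f/N|^{p(x)}\dd x\le1$, and $W^{1,p(\cdot)}$ consists of the
maps $w\in W^{1,1}$ with $w,\nabla w\in L^{p(\cdot)}$.

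\subsection{Variable exponents}
Under $(\mathrm p_1)$ and $(\mathrm p_2)$ there is a constant $C$, depending only on
$C_p$, such that
\begin{equation}\label{eq:log}
 (1+r^{-2})^{\omega(4r)}\le C\qquad\text{for all }r>0.
\end{equation}
For $r\le1/8$ this follows from $(\mathrm p_1)$ by taking logarithms, and for $r>1/8$
from $\omega\le1$. We also need
\begin{equation}\label{eq:elem}
 a^q\le a^t+(t-q)\qquad\text{for }a\ge0\text{ and }1\le q\le t.
\end{equation}
Only the case $0<a<1$ needs checking, and there $a^q-a^t\le(t-q)\,a\log(1/a)\le t-q$.

\subsection{$\SBV$ functions on circles}\label{sec:sbv}
Let $u\in\SBV(\Omega,\R^k)$ with $\Ha(J_u)<\infty$. Fix $x\in\Omega$, consider discs
$B_t=B_t(x)\Subset\Omega$, and set $u_t(\theta):=u(x+te^{i\theta})$. The following facts are
standard; see \cite[Sections~2.9--2.12, 3.7, 3.8 and~3.11]{AFP}, with slicing
applied in polar coordinates.
\begin{enumerate}[label=(S\arabic*)]
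\item For a.e.\ $t$, the map $u_t$ is the trace of $u$ on both sides of $\partial B_t$,
it is of class $\SBV$ on the circle, it jumps only at points of $J_u$, and
$|u_t'|\le t|\nabla u|$ a.e. As $t\downarrow r>0$ along such radii, $u_t$ converges in
$L^1$ to the outer trace of $u$ on $\partial B_r$.
\item If the trace of $v\in W^{1,1}(B_r,\R^k)$ equals the outer trace of $u$, then
replacing $u$ by $v$ in $B_r$ gives a $\BV$ map with derivative
$\D u\res(\Omega\setminus\overline B_r)+\nabla v\,\Le\res B_r$.
\item Every Borel set $J\subset J_u$ is rectifiable. Hence $\Ha(J\cap B_t(y))/(2t)\to1$
as $t\to0$ for $\Ha$-a.e.\ $y\in J$, and
$\int_a^b\#(J\cap\partial B_t)\dd t\le\Ha(J\cap B_b\setminus\overline B_a)$.
\end{enumerate}

\subsection{$q$-harmonic maps}
A map $h\in W^{1,q}(B_R,\R^k)$ is \emph{$q$-harmonic} if it minimises
$\int_{B_R}|\nabla h|^q$ among $\R^k$-valued maps with the same trace. For $q>1$ there is
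exactly one such map for each trace of a $W^{1,q}$ map.

\begin{prop}\label{prop:q}
There are $C>0$ and $\vartheta,\sigma\in(0,1)$, depending only on $k$, $p^-$ and $p^+$,
with $p^++\sigma<2$, such that the following holds for every $q\in[p^-,p^+]$ and every
$q$-harmonic $h\in W^{1,q}(B_R,\R^k)$.
\begin{enumerate}[(i)]
\item For $0<t\le R$,
\[
 \fint_{B_t}|\nabla h|^q\le C\fint_{B_R}|\nabla h|^q,\qquad
 \fint_{B_t}|\nabla h-\avg{\nabla h}_{B_t}|^q
 \le C\Big(\frac tR\Big)^{\vartheta q}\fint_{B_R}|\nabla h|^q.
\]
\item If $v\in W^{1,q+\sigma}(B_R,\R^k)$ has the same trace as $h$, then
$\int_{B_R}|\nabla h|^{q+\sigma}\le C\int_{B_R}|\nabla v|^{q+\sigma}$.
\end{enumerate}
\end{prop}

Part (i) is the subquadratic case of Uhlenbeck's theorem \cite{AF,Ha}. It is recorded in
this form, with the uniformity in $q$, in \cite[Proposition~1 and Remark~1]{DF}.
Part (ii) is higher integrability up to the boundary \cite[Theorem~6.8]{Gi}, \cite{KK}.

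\begin{remark}
The uniformity in (ii) is visible from the usual proof. Extend $z:=h-v$ and
$G:=|\nabla v|^q$ by zero. Caccioppoli's inequality and the Sobolev--Poincar\'e
inequality from $W^{1,1}$ to $L^2$ show that $f:=|\nabla z|^q$ satisfies
$\fint_Bf\le C(\fint_{4B}f^{1/p^-})^{p^-}+C\fint_{4B}G$ on every disc $B$, with $C$
independent of $q$. One then applies Gehring's lemma to $f$.
\end{remark}

\section{Sobolev approximation of maps with small jump set}\label{sec:approx}

Theorem~\ref{thm:A} is a consequence of the following statement.

\begin{theorem}\label{thm:approx}
Let $p$ satisfy $(\mathrm p_1)$ and $(\mathrm p_2)$ on $B_\rho$, let $\M\subset\R^k$ be
closed, and let $s\in(0,1)$. Suppose that $u\in\SBV^{p(\cdot)}(B_\rho,\M)$ and
\[
 \ell:=\Ha(J_u)<(1-s)\rho/4.
\]
Then there are at most countably many disjoint closed discs
$D_i=\overline B_{r_i}(x_i)$, with $x_i\in\overline B_{s\rho}$ and with union $U$, and a
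map $w\in\SBV^{p(\cdot)}(B_\rho,\M)$ such that:
\begin{enumerate}[(i)]
\item $\sum_ir_i\le2\ell$; in particular $U\subset B_{(1+s)\rho/2}$,
$\sum_i\Ha(\partial D_i)\le4\pi\ell$ and $\Le(U)\le4\pi\ell^2$;
\item $w=u$ a.e.\ in $B_\rho\setminus U$;
\item $w\in W^{1,p(\cdot)}(B_{s\rho},\M)$ and $\Ha(J_w\setminus J_u)=0$;
\item with $N:=\|\nabla u\|_{L^{p(\cdot)}(B_\rho)}$ and $C$ depending only on $C_p$,
\[
 \int_{B_\rho}|\nabla w|^{p(x)}\dd x\le\frac{C}{2-p^+}\,(1+\rho^2)\max\{N^{p^-},N^{p^+}\}.
\]
If $p$ is constant, then $C$ is universal and the factor $1+\rho^2$ can be omitted.
\end{enumerate}
\end{theorem}

Since $4\pi\ell^2\le\pi\rho\ell$, this gives every assertion of \cite[Theorem~3.1]{DS},
with the values $\eta=1/2$ and $\xi=2$ for the universal constants there.

\subsection{Choosing the discs}

\begin{lemma}\label{lem:discs}
Let $\mu$ be a finite Borel measure on $\R^2$ and let $K\subset\R^2$ be compact and
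convex. There are at most countably many disjoint closed discs
$D_i=\overline B_{r_i}(x_i)$, with $x_i\in K$, $r_i>0$ and union $U$, such that:
\begin{enumerate}[(a)]
\item $\sum_ir_i\le\mu(\R^2)$;
\item $\mu(\overline B_r(x)\setminus U)<r$ for all $x\in K$ and $r>0$;
\item for each $i$, $\mu(\overline B_{r_i+d}(x_i)\setminus D_i)<d$ for all sufficiently
small $d>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $D_1,\dots,D_{i-1}$, let $\mu_i$ be the restriction of $\mu$ to the complement of
their union. Among the discs $\overline B_r(x)$ with $x\in K$ and
$\mu_i(\overline B_r(x))\ge r>0$, let $D_i$ be one of largest radius; stop if there is none.
The maximum is attained because $K$ is compact, $r\le\mu(\R^2)$, and
$\mu_i(\overline B_r(x))$ is upper semicontinuous in $(x,r)$.

Suppose that $D_i$ meets $D_j$ for some $j>i$. Then both lie in the closed disc $D$ of
radius $r_i+r_j$ centred at $(r_ix_i+r_jx_j)/(r_i+r_j)\in K$, and
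\[
 \mu_i(D)\ge\mu_i(D_i)+\mu_j(D_j)\ge r_i+r_j.
\]
This contradicts the maximality of $r_i$. So the discs are disjoint, and (a) follows from
$r_i\le\mu(D_i)$. A disc violating (b) would be eligible at every stage. The process would
then never stop and all $r_i$ would be at least $r$, contradicting (a). Finally, maximality
gives $\mu_i(\overline B_{r_i+d}(x_i))<r_i+d\le\mu_i(D_i)+d$. For small $d$ this larger disc
misses $D_1,\dots,D_{i-1}$, so $\mu_i=\mu$ on it, and (c) follows.
\end{proof}

\subsection{Filling the discs}

\begin{lemma}\label{lem:fill}
Let $g:\partial B_r\to\R^k$ be an absolutely continuous closed curve of length $L$.
There is a map $v\in W^{1,1}(B_r,\R^k)$, with trace $g$ and with values in
$g(\partial B_r)$, such that
\[
 \int_{B_r}|\nabla v|^t\dd x\le\frac4{2-t}\,r^2\Big(\frac Lr\Big)^t
 \qquad\text{for all }t\in[1,2).
\]
\end{lemma}

\begin{proof}
We may assume that $r=1$ and $L>0$. Regard $g$ as a $2\pi$-periodic map and set
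$\lambda(\theta):=\int_0^\theta|g'|$. Then $g=\Gamma\circ\lambda$, where the arclength
parametrisation $\Gamma:\R\to g(\partial B_1)$ is $1$-Lipschitz and $L$-periodic.
For $0<\varrho<1$ define
\[
 \psi(\varrho,\theta):=\frac1{1-\varrho}\int_\theta^{\theta+1-\varrho}\lambda(y)\dd y,
 \qquad v(\varrho e^{i\theta}):=\Gamma(\psi(\varrho,\theta)).
\]
Since $\psi(\varrho,\theta+2\pi)=\psi(\varrho,\theta)+L$, the map $v$ is well defined. It is
locally Lipschitz in the punctured disc and extends continuously by $g$ to $\partial B_1$.
As $\lambda$ is nondecreasing,
\[
 |\partial_\varrho\psi|\le\partial_\theta\psi
 =\frac{\lambda(\theta+1-\varrho)-\lambda(\theta)}{1-\varrho}\le\frac L{1-\varrho},
 \qquad\int_0^{2\pi}\partial_\theta\psi\dd\theta=L.
\]
Hence $|\nabla v|\le\sqrt2\,\partial_\theta\psi/\varrho$, and
\[
 \int_{B_1}|\nabla v|^t\dd x\le2L^t\int_0^1\big(\varrho(1-\varrho)\big)^{1-t}\dd\varrho
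 \le2L^t\int_0^1\big(\varrho^{1-t}+(1-\varrho)^{1-t}\big)\dd\varrho=\frac{4L^t}{2-t}.
\]
The origin is removable because $v$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
If $\ell=0$, take $w=u$ and no discs. So let $\ell>0$. If $N>0$, we replace $u$ and $\M$
by $u/N$ and $\M/N$. Thus we may assume that $\int_{B_\rho}|\nabla u|^{p(x)}\dd x\le1$ and
$N\in\{0,1\}$. Implicit constants in this proof have the form $C/(2-p^+)$, with $C$
depending only on $C_p$.

\step{1}{The discs}
Apply Lemma~\ref{lem:discs} with $K=\overline B_{s\rho}$ and
\[
 \mu:=\Ha\res J_u+\ell\,|\nabla u|^{p(\cdot)}\Le\res B_\rho.
\]
Since $\mu(\R^2)\le2\ell$, property (a) gives (i). By (b), the set $J_u\cap K\setminus U$ has
upper density at most $1/2$ at each of its points. Therefore, by (S3),
\begin{equation}\label{eq:covered}
 \Ha(J_u\cap K\setminus U)=0.
\end{equation}

\step{2}{One disc}
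Fix $i$, write $r=r_i$, and centre all discs at $x_i$. Note that $B_{2r}\subset B_\rho$.
Let $q$ and $Q$ be the infimum and the supremum of $p$ on $B_{2r}$. By (c) and (S3), for
small $d>0$,
\[
 \int_r^{r+d}\Big(\#(J_u\cap\partial B_t)
 +\ell\int_{\partial B_t}|\nabla u|^{p(x)}\dd\Ha\Big)\dd t<d.
\]
So the integrand is less than $1$ along a sequence $t_n\downarrow r$ of radii as in (S1).
These circles contain no point of $J_u$, and
\begin{equation}\label{eq:circle}
 \int_{\partial B_{t_n}}|\nabla u|^q\dd\Ha\le2\pi t_n+\frac1\ell.
\end{equation}
The maps $u_{t_n}$ converge in $L^1$ to the outer trace $g$ of $u$ on $\partial B_r$, and by
\eqref{eq:circle} they are bounded in $W^{1,q}$. Thus $g$ is an absolutely continuous closed
curve in $\M$. By H\"older's inequality and the lower semicontinuity of length, its length $L$
satisfies
\[
 \Big(\frac L{2\pi r}\Big)^q\le X:=1+\frac1{2\pi r\ell}.
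\]
Since $r\le2\ell$, we have $X\le1+r^{-2}$, and so $X^{Q/q}\le X^{1+\omega(4r)}\le CX$ by
\eqref{eq:log}. Let $v_i$ be the filling of $g$ given by Lemma~\ref{lem:fill}. It takes values
in $\M$, and
\begin{equation}\label{eq:onedisc}
 \int_{D_i}|\nabla v_i|^{p(x)}\dd x\le\int_{D_i}\big(1+|\nabla v_i|^Q\big)\dd x
 \lesssim r^2X^{Q/q}\lesssim r_i^2+\frac{r_i}\ell.
\end{equation}
If $p$ is constant, the term $2\pi t_n$ in \eqref{eq:circle} is not needed, and
Lemma~\ref{lem:fill} gives \eqref{eq:onedisc} without $r_i^2$. If $N=0$, the maps $u_{t_n}$
are constant, and so are $g$ and $v_i$.

\step{3}{Conclusion}
Set $w:=v_i$ in each $D_i$ and $w:=u$ elsewhere. Let $w_n$ be the map obtained by making this
change in the first $n$ discs only. By (S2),
\[
 \D w_n=\D u\res\Big(B_\rho\setminus\bigcup_{i\le n}D_i\Big)
 +\sum_{i\le n}\nabla v_i\,\Le\res D_i.
\]
By \eqref{eq:onedisc} and (i), these measures converge in total variation. Since $w_n-u$ has
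compact support, Poincar\'e's inequality shows that $w_n\to w$ in the norm of $\BV$. Hence
$\nabla w=\nabla v_i$ in $D_i$, $\nabla w=\nabla u$ outside $U$, and the singular part of $\D w$
is $\D u\res(J_u\setminus U)$. In particular $w\in\SBV$ and $\Ha(J_w\setminus J_u)=0$.
Summing \eqref{eq:onedisc} gives (iv), because $\sum r_i^2\le\rho^2$ and $\sum r_i/\ell\le2$.
Finally, \eqref{eq:covered} gives $w\in W^{1,1}(B_{s\rho})\subset L^2(B_{s\rho})$, which together
with (iv) completes (iii).
\end{proof}

\section{Regularity of local minimisers}\label{sec:reg}

Throughout this section $p$ satisfies $(\mathrm p_1')$ and $(\mathrm p_2)$, and
$u\in\SBV^{p(\cdot)}(\Omega,\Sph)$ is a local minimiser. The constants $C$, and those implicit
in $\lesssim$, depend only on $k$, $p^-$ and $p^+$. For $B_r(x)\Subset\Omega$ set
\[
 E(x,r):=F(u,B_r(x))+r^2.
\]
Replacing $u$ by a constant unit vector in $B_r(x)$ shows that $F(u,B_r(x))\le2\pi r$. Hence
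\begin{equation}\label{eq:upper}
 r^2\le E(x,r)\le8r\qquad\text{if }r\le1.
\end{equation}
As in \cite{DCL}, we deduce \eqref{eq:closed} from a matching lower bound.

\begin{theorem}[Density lower bound]\label{thm:density}
There is $\eps>0$, depending only on $k$, $p^-$, $p^+$ and $\omega$, such that
$E(x,r)\ge\eps r$ whenever $x\in\overline{J_u}$ and $B_r(x)\Subset\Omega$.
\end{theorem}

Both this bound and the continuity of $\nabla u$ come from the next estimate, in which
$\vartheta$ and $\sigma$ are given by Proposition~\ref{prop:q} and $\gamma:=\sigma(1-1/p^-)$.

\begin{theorem}[Decay lemma]\label{thm:decay}
There is $r_0>0$, depending only on $k$, $p^-$, $p^+$ and $\omega$, with the following property.
Let $B_r=B_r(x_0)\Subset\Omega$ satisfy $r\le r_0$ and $\ell:=\Ha(J_u\cap B_r)\le r/32$, and set
\[
 \delta:=\omega(2r)\log(1/r)+r^\gamma+(\ell/r)^\gamma.
\]
Then, for every $\tau\in(0,1/4]$,
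\begin{align}
 E(x_0,\tau r)&\lesssim(\tau^2+\delta)\,E(x_0,r),\label{eq:decay1}\\
 \int_{B_{\tau r}}|\nabla u-\avg{\nabla u}_{B_{\tau r}}|\dd x
 &\lesssim(\tau^{2+\vartheta}+\delta^{1/2})\,E(x_0,r).\label{eq:decay2}
\end{align}
\end{theorem}

\begin{proof}
Write
\[
 E:=E(x_0,r),\qquad q:=\inf_{B_r}p,\qquad\omega:=\omega(2r),\qquad A:=(E/r^2)^{1/q}.
\]
By $(\mathrm p_1')$ we can take $r_0\le1/8$ so small that $\omega\le\omega\log(1/r)\le\sigma$.
In particular $\omega\le\delta\le3$. From \eqref{eq:upper} and \eqref{eq:elem} we get
\[
 1\le A\le8r^{-1/p^-},\qquad\int_{B_r}|\nabla u|^q\lesssim E=r^2A^q.
\]

\step{1}{The comparison map}
Apply Theorem~\ref{thm:approx} in $B_r$, with $s=1/2$ and the \emph{constant} exponent $q$.
We obtain $w\in W^{1,q}(B_{r/2})$, with $w=u$ and $\nabla w=\nabla u$ a.e.\ outside $U$, and
\[
 \int_{B_r}|\nabla w|^q\lesssim r^2A^q,\qquad\Le(U)\le4\pi\ell^2.
\]
The radii $R$ for which $\partial B_R$ meets $U$ form a set of measure at most
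$4\ell\le r/8$. So there is $R\in(r/4,r/2)$ such that $u$ and $w$ have the same two-sided
trace $g$ on $\partial B_R$, and $g$ is an absolutely continuous curve in $\Sph$ of length
\[
 L\le\int_{\partial B_R}|\nabla w|\dd\Ha\lesssim rA\le8r^{1-1/p^-}\le8r^\gamma.
\]
We decrease $r_0$ so that $L\le1/2$. Let $h$ be the $q$-harmonic map in $B_R$ with trace $g$.
Comparing $h$ with the filling of Lemma~\ref{lem:fill}, by minimality and by
Proposition~\ref{prop:q}(ii), we find
\begin{equation}\label{eq:h}
 \int_{B_R}|\nabla h|^q\lesssim E,\qquad\int_{B_R}|\nabla h|^{q+\sigma}\lesssim r^2A^{q+\sigma}.
\end{equation}

\step{2}{Minimality of $u$}
The curve $g$ lies in a closed ball of radius $L$ centred on $\Sph$. Projection onto this ball
does not increase the $q$-energy, so by uniqueness $h$ takes values in the same ball. Hence
$|h|\ge1-L$ and $|\nabla(h/|h|)|\le|\nabla h|/(1-L)$. Using $h/|h|$ as a competitor in $B_R$,
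we obtain
\[
 F(u,B_R)\le(1-L)^{-2}\int_{B_R}|\nabla h|^{p(x)}\dd x.
\]
Let $T:=A/r$, so that $1\le T\le r^{-3}$. On $B_r$ we have $q\le p\le q+\omega\le q+\sigma$.
Considering separately $a\le T$ and $a>T$, we see that
\[
 a^{p(x)}\le T^\omega\big(a^q+T^{-\sigma}a^{q+\sigma}\big)\qquad\text{for all }a\ge0.
\]
Both $T^\omega$ and $(1-L)^{-2}$ are at most $1+C\delta$. Moreover
$T^{-\sigma}\int_{B_R}|\nabla h|^{q+\sigma}\lesssim r^\sigma E\le\delta E$ by \eqref{eq:h}.
Therefore
\begin{equation}\label{eq:min}
 F(u,B_R)\le\int_{B_R}|\nabla h|^q+C\delta E.
\end{equation}

\step{3}{The equation of $h$}
Set $S:=q|\nabla h|^{q-2}\nabla h$. As $w-h\in W_0^{1,q}(B_R)$, the Euler--Lagrange equation
gives $\int_{B_R}S:(\nabla w-\nabla h)=0$. By H\"older's inequality, \eqref{eq:h} and
$q+\sigma<2$,
\[
 \int_{U\cap B_R}|\nabla h|^q\lesssim\Big(\frac{\Le(U)}{r^2}\Big)^{\frac\sigma{q+\sigma}}E
 \lesssim\Big(\frac\ell r\Big)^\sigma E.
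\]
Consequently,
\begin{equation}\label{eq:linear}
 \Big|\int_{B_R}S:(\nabla u-\nabla h)\Big|
 =\Big|\int_{U\cap B_R}S:(\nabla u-\nabla w)\Big|
 \lesssim\Big(\int_{U\cap B_R}|\nabla h|^q\Big)^{1-\frac1q}E^{\frac1q}\lesssim\delta E.
\end{equation}

\step{4}{Conclusion}
Consider on $B_R$ the function
\[
 e:=|\nabla u|^{p(x)}+\omega-|\nabla h|^q-S:(\nabla u-\nabla h).
\]
Adding \eqref{eq:min} and \eqref{eq:linear}, and using $\omega r^2\le\delta E$, we get
\begin{equation}\label{eq:excess}
 \int_{B_R}e\dd x+\Ha(J_u\cap B_R)\lesssim\delta E.
\end{equation}
By \eqref{eq:elem}, $|\nabla u|^{p(x)}+\omega\ge|\nabla u|^q$. This gives two lower bounds:
\begin{equation}\label{eq:e}
 e\ge\tfrac{q(q-1)}2\big(|\nabla u|+|\nabla h|\big)^{q-2}|\nabla u-\nabla h|^2\ge0,
 \qquad e\ge\tfrac12|\nabla u|^{p(x)}-C|\nabla h|^q.
\end{equation}
The first is Taylor's formula for $|\cdot|^q$, with the middle term read as $0$ where both
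gradients vanish. The second follows from Young's inequality
$S:\nabla u\le\frac12|\nabla u|^q+C|\nabla h|^q$.

Now \eqref{eq:excess}, \eqref{eq:e} and Proposition~\ref{prop:q}(i) yield
\[
 F(u,B_{\tau r})\lesssim\delta E+\int_{B_{\tau r}}|\nabla h|^q\lesssim(\delta+\tau^2)E.
\]
Since $(\tau r)^2\le\tau^2E$, this proves \eqref{eq:decay1}. By the first bound in \eqref{eq:e},
the Cauchy--Schwarz inequality and $a^{2-q}\le1+a^q$,
\[
 \int_{B_R}|\nabla u-\nabla h|\lesssim\Big(\int_{B_R}e\Big)^{1/2}
 \Big(\int_{B_R}\big(1+|\nabla u|^q+|\nabla h|^q\big)\Big)^{1/2}\lesssim\delta^{1/2}E.
\]
Proposition~\ref{prop:q}(i) also gives
$\int_{B_{\tau r}}|\nabla h-\avg{\nabla h}_{B_{\tau r}}|\lesssim\tau^{2+\vartheta}r^2A
\le\tau^{2+\vartheta}E$. The triangle inequality then proves \eqref{eq:decay2}.
\end{proof}

We shall iterate \eqref{eq:decay1} in the following form. For every $b\in(1,2)$ there are
$\tau_b\in(0,1/4]$ and $\eps_b\in(0,\min\{r_0,1/32\}]$ such that, for $B_r(x)\Subset\Omega$,
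\begin{equation}\label{eq:iterate}
 r\le\eps_b\ \text{ and }\ \Ha(J_u\cap B_r(x))\le\eps_br
 \quad\Longrightarrow\quad E(x,\tau_br)\le\tau_b^{\,b}\,E(x,r).
\end{equation}
Indeed, if $C$ is the constant in \eqref{eq:decay1}, choose $\tau_b$ with
$2C\tau_b^2\le\tau_b^{\,b}$. Then use $(\mathrm p_1')$ to choose $\eps_b$ so small that the
hypotheses of \eqref{eq:iterate} force $\delta\le\tau_b^2$.

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Take $b=3/2$, $\eps=\eps_b$ and $\tau=\tau_b$. Suppose that $B_r(x)\Subset\Omega$ and
$E(x,r)\le\eps r$. Both hypotheses of \eqref{eq:iterate} then hold, so
$E(x,\tau r)\le\tau^{3/2}E(x,r)\le\eps\tau r$. By induction, $E(x,t)\le\eps\tau^{j/2}t$ for
$t=\tau^jr$ and all $j\ge0$. Along these radii, Poincar\'e's inequality in $\BV$ and $|u|=1$ give
\[
 \fint_{B_t(x)}|u-\avg u_{B_t(x)}|\lesssim\frac{|\D u|(B_t(x))}t\lesssim\frac{E(x,t)}t\to0.
\]
At a jump point the left-hand side tends to $|u^+(x)-u^-(x)|/2>0$. Hence $x\notin J_u$, and the
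theorem holds for centres in $J_u$. For $x\in\overline{J_u}$, let $y\in J_u$ tend to $x$ in the
inequality $E(x,r)\ge E(y,r-|x-y|)\ge\eps(r-|x-y|)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]\leavevmode
\step{1}{The jump set is essentially closed}
Let $Z:=\Omega\cap(\overline{J_u}\setminus J_u)$, and let $\nu$ be the finite measure $F(u,\cdot)$.
By Theorem~\ref{thm:density}, $\liminf_{r\to0}\nu(B_r(x))/(2r)\ge\eps/2$ for all $x\in Z$.
The density theorem \cite[Theorem~2.56]{AFP} then gives
\[
 \frac\eps2\,\Ha(Z)\le\nu(Z)=\int_Z|\nabla u|^{p(x)}\dd x<\infty.
\]
So $\Le(Z)=0$. The integral therefore vanishes, and $\Ha(Z)=0$.

\step{2}{H\"older continuity of the gradient}
Assume that $p\in C^{0,\alpha}(\Omega)$, and set
\[
 \kappa:=\tfrac16\min\{\alpha/2,\gamma\},\qquad b:=2-\tfrac12\kappa\vartheta,\qquad
 \beta_0:=\frac{\kappa\vartheta}{2(1+\kappa)}.
\]
Let $K\subset\Omega\setminus\overline{J_u}$ be compact. Choose $d\le\eps_b$ such that
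$d^\kappa\le1/4$ and $B_d(x)\Subset\Omega\setminus\overline{J_u}$ for all $x\in K$. Below,
$x\in K$ and $r\le d$, and $C_K$ denotes constants independent of $x$ and $r$.

The discs $B_r(x)$ contain no jump, so \eqref{eq:iterate} applies at every scale. Together with
\eqref{eq:upper} and the monotonicity of $E(x,\cdot)$, it gives $E(x,r)\le C_Kr^b$. In
Theorem~\ref{thm:decay} we now have $\ell=0$, and hence $\delta\le C_Kr^{6\kappa}$. Take
$\tau=r^\kappa$, so that $\delta^{1/2}\le C_K\tau^3\le C_K\tau^{2+\vartheta}$. With
$t:=\tau r=r^{1+\kappa}$, estimate \eqref{eq:decay2} becomes
\[
 \fint_{B_t(x)}|\nabla u-\avg{\nabla u}_{B_t(x)}|\le C_K\tau^\vartheta r^{b-2}
 =C_Kr^{\kappa\vartheta/2}=C_Kt^{\beta_0}.
\]
This holds for all $x\in K$ and all $t\le d^{1+\kappa}$. By Campanato's criterion,
$\nabla u\in C^{0,\beta_0}_{\rm loc}(\Omega\setminus\overline{J_u})$. On this open set $\nabla u$
is the distributional gradient of $u$, so the proof is complete.
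\end{proof}

\begin{remark}
The sphere enters only through its boundedness and through the projection $y\mapsto y/|y|$ in
Step~2 of the decay lemma. For a compact smooth submanifold $\M\subset\R^k$ without boundary, the
differential of the nearest-point projection has operator norm at most $1+C_\M L$ within a small
distance $L$ of $\M$. The same proof therefore gives Theorem~\ref{thm:B} for every such target,
with constants that also depend on $\M$.
\end{remark}

\end{document}
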